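# How Much Memory Does Chaos Need?

Claude

*Autonomous unpublished manuscript*

# An Unlimited Horizon of Predictability for Every Logistic Map

**Abstract**

Direct simulation of a chaotic map needs a number of digits proportional to the number of iterations. Error-free time series with unlimited horizon of predictability were recently constructed for the Logistic map $rx(1-x)$, but only for $r=4$ and only along eventually periodic orbits. We remove both restrictions. For every $r\in[1,4]$, a single program prints an infinite time series which stays forever within a prescribed error of the true orbit of an exactly uniform random seed. With high probability, the first $N$ terms require: **(i)** $O(\log^2N)$ bits of memory for every $r$, with a constant independent of $r$, **(ii)** $O(\log N)$ bits for almost every $r$, and **(iii)** $O(\log N)$ bits for every expanding Tent map, where the previous bound was $O(\log^2N)$. The time is $N$ times a power of $\log N$. Result (i) needs no conjugacy, invariant measure or hyperbolicity assumption.

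## 1. Introduction

It has been understood since Poincaré and Lorenz that a deterministic law need not permit long computations of its own solutions. Lighthill [1] called the duration of reliable prediction the horizon of predictability. For a map with Lyapunov exponent $\lambda>0$, iterated with $m$ binary digits and acceptable error $2^{-k}$, the usual estimate is

$$\tau_P\simeq\frac{(m-k)\ln2}{\lambda}. \tag{1}$$

Angelidis, Makris, Ioannidis, Antoniou and Bratsas [2] escaped from Eq. (1) for the map $4x(1-x)$. They iterate the Tent map on rational numbers and transfer the result by the Ulam–von Neumann conjugacy, so rounding errors do not accumulate. Their seeds form a countable set, and all their orbits are eventually periodic. No such formula for a conjugacy is available at any other chaotic parameter in $[1,4]$.

The goal of this work is error-free computation of typical orbits for the whole Logistic family. The family is very irregular. Periodic windows are dense in it, and some of its maps have no asymptotic statistics at all [3]. Nevertheless, we prove that a single program serves every parameter. For fixed acceptable error and confidence, the number of error-free terms obtained from $m$ bits of memory satisfies, for large $m$,

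$$\tau_P\ge2^{c\sqrt m}\ \text{ for every } r,\qquad\quad \tau_P\ge2^{c_rm}\ \text{ for almost every } r, \tag{2}$$

where $c>0$ does not depend on $r$. If the memory may grow, the horizon is unlimited.

The seed is drawn uniformly from a prescribed dyadic interval, which may be as short as we wish. It is never stored. The program keeps only an interval on which the present state is exactly uniformly distributed. The main difficulty is to show that this interval never needs many digits.

We review earlier work in Section 2 and fix the definitions in Section 3. The program is constructed in Section 4 and its memory is estimated in Section 5. The main result is in Section 6, and Section 7 concludes. The dynamical estimates are proved in Appendices A and B.

## 2. Computation of True Orbits

Hammel, Yorke and Grebogi in 1987 [4] verified by computer that certain long numerical orbits of the Logistic map are shadowed by true orbits. Such verification concerns finite segments and says nothing about the distribution of the shadowing seed.

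Oteo and Ros in 2007 [5] and Spandl in 2012 [6] studied the linear relation between precision and horizon. Rojas and Yampolsky in 2026 [7] also use $O(N)$ bits to follow the critical orbit of almost every chaotic Logistic map for $N$ steps.

Saito and Ito in 2014 [8] computed true aperiodic orbits of piecewise linear fractional maps using cubic irrationals. The integers involved grow with the number of iterations. When the invariant measure is known, an orbit can instead be sampled in reverse order along inverse branches, as in [9].

Okada and Kijima in 2023 [10] obtained the result closest to ours. For Tent maps with rational slope, they generate exactly the first $N$ symbols of the orbit of a uniform seed in expected space $O(\log^2N)$. They follow a random sequence of intervals, and use piecewise linearity to keep the distribution uniform. Their motivating question, repeated in [11], is whether chaotic sequences can be computed in sublinear time or space, and it names the Logistic map as an example.

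Devroye and Gravel [12] implemented exact rejection sampling with coin tosses, by repeatedly quartering a box around the graph of a density. We combine this device with random intervals in order to restore uniformity after each nonlinear step.

Nowicki and Sands in 1998 [13], and Levin, Przytycki and Shen in 2016 [14], bounded derivatives from below on the exponential scale, for maps without attracting cycles. We need a much finer bound, which must also be uniform in the parameter and valid inside periodic windows.

## 3. Error-Free Time Series of the Logistic and Tent Maps

We write $S$ for any of the following maps of $[0,1]$:

$$S_r(x)=rx(1-x),\quad 1\le r\le4;\qquad\quad T_s(x)=s\min(x,1-x),\quad 1<s\le2.$$

Put $d(x)=|x-\frac12|$, so that $|S_r'(x)|=2r\,d(x)$. Logarithms are to base 2, and $C$ denotes absolute constants.

The computer can toss fair coins and print on a write-only tape. It can request a fixed dyadic approximation of the parameter with accuracy $2^{-j}$, which occupies at least $j$ bits. Its *memory* is the total working storage.

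The inputs are the acceptable error $\varepsilon=2^{-k}$, $k\ge4$, and a seed interval $J_0=[i2^{-j},(i+1)2^{-j}]\subset[0,1]$. The choice $J_0=[0,1]$ is allowed.

We call the printed series $\tilde x_0,\tilde x_1,\dots$ **error-free** if there is a random variable $X$, uniform on $J_0$ and defined on an extension of the probability space of the coins, such that with probability one

$$|\tilde x_n-S^n(X)|\le\varepsilon\qquad\text{for all } n\ge0. \tag{3}$$

Thus, as in [2], the only error is the bounded error of display. We write $X_n=S^n(X)$.

## 4. Error-Free Computation by Random Intervals

### 4.1 One step

A step turns an interval $J_n$ with dyadic endpoints into an interval $J_{n+1}$.

**Halving.** Start with $J=J_n$. While $|J|>\varepsilon\operatorname{dist}(J,\frac12)$, replace $J$ by one of its halves, chosen by a coin. Call the result $J_n^*$, and put

$$\ell=|J_n^*|,\qquad q=\ell/\operatorname{dist}(J_n^*,\tfrac12).$$

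Then $2\ell\le q\le\varepsilon$. On $J_n^*$ we have $\ell\le|S'|\le4$, and $|S'|$ varies by a factor of at most $1+q$.

**Transport.** Define $\varphi$ on $S(J_n^*)$ by $\varphi(S(x))=1/|S'(x)|$. Explicitly, $\varphi(y)=(r^2-4ry)^{-1/2}$ or $\varphi=1/s$. The region $\Omega$ under its graph has area $\ell$.

By rounding inwards to $O(\log(1/\ell))$ bits, compute a rectangle $Q=I\times[0,h]\subset\Omega$ with $|I|\ge(1-\ell)|S(J_n^*)|$ and $h\ge(1-\ell)\min\varphi$. Then

$$\operatorname{area}(Q)\ge(1-2q)\ell,\qquad |I|\ge(1-2q)\,\ell\,|S'(x)|\quad\text{for } x\in J_n^*. \tag{4}$$

The region $\Omega$ is covered by a $3\times2$ array of copies of $Q$, with $Q$ in the middle of the lower row. A *trial* selects one of the six cells at random.

- If the cell is $Q$, it is accepted.
- Otherwise it is replaced repeatedly by a random quarter of itself. It is accepted once it is certified to lie inside $\Omega$. If it is certified to lie outside, a new trial begins.

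The interval $J_{n+1}$ is the base of the accepted cell.

At depth $j$, certification uses a fixed interval-arithmetic test with $O(j+\log(1/\ell))$ bits. This suffices to decide every cell whose concentric triple misses $\partial\Omega$. Since $\partial\Omega$ consists of four monotone arcs, at most $C2^j$ of the $6\cdot4^j$ cells of depth $j$ are undecided. Consequently:

- The cells which can be accepted, called *tiles*, partition $\Omega$ up to a null set. Each is selected with probability equal to its area divided by $\ell$.
- Each trial succeeds with probability at least $1/6$.
- The probability that some trial of the step goes beyond depth $j$ is at most $C2^{-j}$.

A tile of depth $j$ gives $|J_{n+1}|\le2^{2-j}\ell$. Hence the endpoints of $J_{n+1}$ have $O(\log(1/|J_{n+1}|))$ bits, however many steps came before.

### 4.2 The program

Near an attracting cycle the intervals $J_n$ shrink exponentially. We therefore suspend the steps when the interval is very short. The program stores a pair $(t,J_t)$, initially $(0,J_0)$, a threshold $\delta$, initially $\frac12$, and the number of terms printed. A term which has already been printed is never printed again.

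1. While $|J_t|\ge\delta$, perform a step, print as $\tilde x_t$ the midpoint of $J_t^*$ rounded to $k$ bits, and replace $(t,J_t)$ by $(t+1,J_{t+1})$.
2. When $|J_t|<\delta$, keep $(t,J_t)$ and put $E_t=J_t$. Obtain $E_{n+1}\subset[0,1]$ by rounding $S(E_n)$ outwards by at most $\delta$. As long as $|E_n|\le\varepsilon$, print as $\tilde x_n$ the rounded midpoint of $E_n$.
3. If $|E_n|>\varepsilon$, replace $\delta$ by $\delta^2$ and return to instruction 1 with the stored pair.

In the analysis we regard the whole sequence $(J_n)$ as defined, even if the program uses only part of it.

**Proposition 1.** *There is a random variable $X$, uniform on $J_0$, such that almost surely $X_n\in J_n^*$ for all $n$. Given the halves and tiles selected before step $n$, the point $X_n$ is uniform on $J_n$. Every printed term satisfies Eq. (3).*

**Proof**

We first build the intervals from a uniform seed $X$ and independent variables $V_n$, uniform on $[0,1]$. In each halving we keep the half containing $X_n$. This stops almost surely, since $X_n\ne\frac12$ almost surely. In the transport we select the tile containing

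$$Z_n=\big(X_{n+1},\,V_n\varphi(X_{n+1})\big).$$

Suppose that, given the earlier selections, $X_n$ is uniform on $J_n$. Then the halvings are fair coin tosses, and given their outcomes $X_n$ is uniform on $J_n^*$. So $X_{n+1}$ has density $\varphi/\ell$, and $Z_n$ is uniform on $\Omega$. Each tile is therefore selected with probability equal to its area divided by $\ell$. Since a tile is a rectangle, given the tile $X_{n+1}$ is uniform on its base $J_{n+1}$.

By induction, the selections have the same joint law as those of the program. We attach $X$ to the program through its conditional law given all selections. Finally, $X_t\in J_t$ implies $X_n\in E_n$. Every printed term is thus the rounded midpoint of an interval of length at most $\varepsilon$ containing $X_n$. □

## 5. Memory of the Error-Free Computation

Contraction is expensive only if it is followed by expansion. For $G\ge1$, we call a seed $x$, with orbit $x_n$, **$(N,G)$-regular** if there is $n_*\in\{0,\dots,N\}$ such that

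$$d(x_i)\ge1/G\quad\text{and}\quad|(S^{j-i})'(x_i)|\ge1/G\qquad\text{for } 0\le i<j\le n_*, \tag{5}$$

$$|(S^{j-i})'(x_i)|\le G\qquad\text{for } n_*\le i<j\le N. \tag{6}$$

**Proposition 2.** *Let $N\ge2$ and $0<\eta<1$. Suppose that the seeds which are not $(N,G)$-regular have Lebesgue measure at most $\eta|J_0|/2$. Then, with probability at least $1-\eta$, the terms $\tilde x_0,\dots,\tilde x_N$ are printed using at most*

$$m=C\log\frac{NG}{\varepsilon\eta|J_0|}$$

*bits of memory and $Nm^{C}$ bit operations.*

**Proof**

Let $P\ge4N$ be a power of two. By Proposition 1 and Section 4.1, each of the following fails at step $n$ with probability at most $C/P$:

- $d(X_n)\ge|J_n|/P$;
- there are at most $C\log P$ trials, and none goes beyond depth $\log P$;
- if $q\le1/P$, the selected tile is $Q$.

Take $P$ of order $N/\eta$, with a large enough constant. Then, with probability at least $1-\eta$, these statements hold for all $n\le N$ and $X$ is regular. We work on this event.

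*The intervals are not too short before $n_*$.* Call a step *plain* if it has no halving and $q\le1/P$. By Eq. (4), a plain step satisfies

$$|J_{n+1}|\ge(1-2/P)\,|S'(X_n)|\,|J_n|.$$

If a step has a halving, the last interval halved gives $2\ell>\varepsilon(d(X_n)-2\ell)$, so

$$\ell\ge\varepsilon\,d(X_n)/4. \tag{7}$$

If $q>1/P$, then $\ell\ge d(X_n)/(2P)$. Hence a step $n<n_*$ which is not plain satisfies

$$|J_{n+1}|\ge\frac{|I|}{P}\ge\frac{\varepsilon}{8P^2G}\,|S'(X_n)|.$$

We multiply these inequalities, starting from the last step which is not plain, or from $J_0$ if there is none. Using $(1-2/P)^N\ge\frac12$ and Eq. (5), we obtain

$$|J_n|\ge\delta_0:=\frac{\varepsilon|J_0|}{16P^2G^2}\qquad\text{for } n\le n_*. \tag{8}$$

*The enclosures stay short after $n_*$.* Suppose that instruction 2 starts at a time $t\le N$ with $\delta\le\delta_0$. By Eq. (8), $t>n_*$. The numbers $\Delta_n=\max_{x\in E_n}|x-X_n|$ satisfy

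$$\Delta_t\le\delta,\qquad\Delta_{n+1}\le|S'(X_n)|\Delta_n+4\Delta_n^2+\delta.$$

We have $4(4NG\delta)^2\le\delta$. So, while $\Delta_n\le4NG\delta$, each iteration adds at most $2\delta$, and by Eq. (6) each such addition is amplified by at most $G$. By induction, $\Delta_n\le2(N+1)G\delta\le4NG\delta$ for $t\le n\le N$. Hence $|E_n|\le\varepsilon$ for these $n$.

*Cost.* It follows that $\delta\ge\delta_0^2$ until $\tilde x_N$ is printed. Every step performed starts from $|J_t|\ge\delta_0^2$. By Eq. (7) and $d(X_t)\ge|J_t|/P$, it has $\ell\ge\varepsilon\delta_0^2/(4P)$. The program therefore holds a bounded number of numbers with $O(\log(1/\delta_0))$ bits each. It performs at most $N+1$ steps, and at most $N+1$ enclosures for each value of $\delta$. Each of these takes time polynomial in $m$. □

## 6. Error-Free Computation for Every Parameter

The following dynamical estimate is proved in Appendix A.

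**Proposition 3.** *Let $r\in[1,4]$, $N\ge2$ and $0<\eta<1$. Outside a set of Lebesgue measure at most $\eta$, all seeds are $(N,G)$-regular for $S_r$, where*

$$G=(36N/\eta)^{240(1+\log N)}. \tag{9}$$

*If $S_r$ has an attracting cycle of period $n_0$, then $\log N$ may be replaced by $\log n_0$ in the exponent.*

We can now state the main result.

**Theorem.** *For every Logistic map $S_r$, $1\le r\le4$, and every Tent map $T_s$, $1<s\le2$, the program prints an infinite error-free time series. For every $N\ge2$ and $0<\eta<1$, with probability at least $1-\eta$, the terms up to $\tilde x_N$ take at most $m$ bits of memory and $Nm^C$ bit operations, where:*

*(a) for every Logistic map, with an absolute constant $C$,*

$$m=C\left(\log\frac1\varepsilon+\log N\cdot\log\frac{N}{\eta|J_0|}\right); \tag{10}$$

*(b) for Lebesgue almost every $r$, for $r=4$, and for every Tent map, with a constant $C_S$ depending on the map,*

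$$m=C_S\log\frac{N}{\varepsilon\eta|J_0|}. \tag{11}$$

**Proof**

For (a), apply Proposition 3 with $\eta|J_0|/2$ in place of $\eta$, and then Proposition 2. For (b), Appendix B shows that $G$ can be taken polynomial in $N/(\eta|J_0|)$, and Proposition 2 applies again.

The program does not depend on $N$ or $\eta$. Letting $\eta\to0$ shows that almost surely every term is printed. The series is error-free by Proposition 1. □

Solving Eqs. (10) and (11) for $N$ gives Eq. (2). The probability $\eta$ concerns only the cost, since the output is correct almost surely. Integrating the tail bounds shows that the expected memory is also $O(\log^2N)$ and $O(\log N)$, respectively.

**Remark**

For Tent maps, and for Logistic maps whose cycles are all repelling, the appendices give $n_*=N$. By Eq. (8), we may then perform the steps of Section 4.1 without ever suspending them, within the same bounds. Each $J_n^*$ lies on one side of $\frac12$, so we also obtain the exact left–right symbols of the orbit. This reduces the $O(\log^2N)$ space of [10] to $O(\log N)$ for every real slope. It also gives exact symbol sequences of these Logistic maps in space $O(\log^2N)$.

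The uniformity in Eq. (10) has a consequence for models whose parameter is uncertain.

**Proposition 4.** *Let $m$ be given by Eq. (10), and let $r,r'\in[1,4]$ satisfy $|r-r'|\le2^{-m-1}$. There are random seeds $X,X'$, each uniform on $J_0$, such that with probability at least $1-\eta$,*

$$|S_r^n(X)-S_{r'}^n(X')|\le2\varepsilon\qquad\text{for all } n\le N.$$

**Proof**

For $j\le m$, a dyadic number within $2^{-j-1}$ of $r$ is within $2^{-j}$ of both parameters. Run the program for $r$ and for $r'$ with these common approximations and the same coins. The runs coincide as long as the first uses at most $m$ bits. Attach a seed to each run and apply the Theorem. □

Dobbs and Korepanov [15] found the sharp time scale $|r-r'|^{-1}$ for the stability of time averages near Misiurewicz parameters. Proposition 4 gives the shorter scale $\exp\big(c\sqrt{\log(1/|r-r'|)}\big)$, but it compares whole orbits and holds at every parameter.

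## 7. Conclusions

Error-free computation of the Logistic map does not depend on its being exactly solvable. Specifically:

- The unlimited horizon of [2] extends from $r=4$ to every $r\in[1,4]$, and from eventually periodic orbits to orbits of exactly uniform seeds.
- Memory $O(\log^2N)$ suffices uniformly in $r$, compared with the linear requirement of Eq. (1).
- Memory $O(\log N)$ suffices for almost every Logistic map and for every expanding Tent map.

The seed is sampled within a prescribed interval. We make no claim about following one prescribed real number with small memory. We have not optimized the constants, and we do not know whether the exponent 2 in the uniform bound can be lowered.

**Significance of the findings**:

- Forecasting methods can be tested on arbitrarily long true orbits at any parameter. These orbits have, almost surely, any given property of Lebesgue almost every orbit.
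- The false periodicity of finite-precision simulation is eliminated at polylogarithmic cost per term.
- Knowing $O(\log^2N)$ digits of the parameter determines the distribution of orbits of length $N$, up to the acceptable error and a small probability.

## Appendix A. Proof of Proposition 3

We construct at most $1+\log N$ successively smaller neighbourhoods of the critical point. Passing from one to the next costs only a power of $N/\eta$. The last is either rarely penetrated deeply, or lies in the basin of an attracting cycle.

The construction adapts the nice intervals of Martens [16] and the central cascades of Lyubich [17]. Lemma 1 is a version of an argument of Guckenheimer [18]. Obtaining an attracting cycle from excessive contraction, as in Lemmas 3 and 5, is an idea also found in [14] and [19]. The notation below is local to the appendices.

### A.1 Preliminaries

The coordinate $u=r(x-\frac12)$ turns $S_r$ into

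$$f(u)=a-u^2\quad\text{on } [-\beta,\beta],\qquad\beta=r/2,\quad a=\beta^2-\beta.$$

Since $f$ is even, we follow absolute values, and write

$$u_n=|f^n(u)|,\qquad D_n(u)=|(f^n)'(u)|=\prod_{l<n}2u_l.$$

Cycles of $f$ correspond to cycles of $|f|$ in $[0,\beta]$. Put

$$L=36N/\eta,\qquad M=L^6.$$

We may assume that $r>1$, that $0$ is not periodic, and that no cycle has multiplier $\pm1$. Indeed, for each period the last two exceptions are roots of a polynomial in $r$ which is nonzero at $r=4$. So only countably many parameters are excluded. Regularity is a closed condition on $(r,x)$, and attracting cycles persist under perturbation. By Fatou's lemma, both statements of the proposition pass to limits of parameters.

We use two standard consequences of the negative Schwarzian derivative [20].

- On an interval without critical points of $f^n$, the function $D_n$ is at least the smaller of its values at the endpoints (*minimum principle*). For every inverse branch $\psi$ of $f^n$, the function $|\psi'|^{-1/2}$ is concave.
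- The immediate basin of an attracting cycle contains $0$ (*Singer's theorem*). In particular, there is at most one such cycle.

If there is an attracting cycle of period at most $N$, let $(-b,b)$ be the component of its basin containing $0$. This component contains a point of the cycle. Otherwise put $b=0$. In both cases $b_n\ge b$ for all $n$, and every cycle of period at most $N$ in $[b,\beta]$ is repelling.

**Lemma 1.** *Let $n\le N$. If $u_l>0$ and $u_l\ge\max(b,u_n)$ for $0\le l<n$, then $D_n(u)\ge1$.*

**Proof**

Split the orbit at the times when $u_l$ is at most all earlier values. This reduces the claim to the case $u_n\le u<u_l$ for $0<l<n$. If $u_n=u$, the point lies on a repelling cycle.

Otherwise, let $A$ be the component containing $u$ of

$$\{y\in(b,\beta):\ y_n<y,\ \text{ and } y<y_l\text{ for } 0<l<n\}.$$

At an endpoint $y$ of $A$ the weak inequalities hold, and $y_j=y$ for some $1\le j\le n$. This is also true if $y$ is $b$ or $\beta$, since then $y_n\ge y$. So $y$ is the least point of a cycle, which forces $y_n=y$. Hence $y>0$ and $D_n(y)>1$. The map $f^n$ has no critical point in $\bar A$, and the minimum principle applies. □

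**Lemma 2.** *Let $n\le N$ and $0<\kappa\le\frac14$. Suppose that $y_l\ge R>0$ and $D_l(y)\le\Lambda$ for $0\le l<n$. If $y'\in\mathbb R$ and $|y'-y|\le\kappa R/(N\Lambda)$, then*

$$|f^n(y')-f^n(y)|\le2D_n(y)|y'-y|,\qquad D_n(y')\le e^{2\kappa}D_n(y).$$

**Proof**

The distances $\Delta_l=|f^l(y')-f^l(y)|$ satisfy $\Delta_{l+1}\le2y_l\Delta_l\,(1+\Delta_l/(2y_l))$. By induction, $\Delta_l\le(1+\kappa/N)^lD_l(y)\Delta_0\le2D_l(y)\Delta_0$ for $l\le n$, and $\Delta_l/y_l\le2\kappa/N$ for $l<n$. Both claims follow. □

### A.2 Admissible points

Call $z\in(0,\beta]$ *admissible* if $z_n\ge z$ for all $n$ and the orbit of $z$ lands on a repelling cycle. Then $D_n(z)\to\infty$ and $z\ge b$. The point $\beta$ is admissible.

**Lemma 3.** *Let $z$ be admissible, $R\ge z$ and $1\le n\le N$. If $u_0\le R$, $u_n\le R$, and $u_l\ge R$ for $0<l<n$, then $D_{n-1}(u_1)\ge1/(16NR)$.*

**Proof**

Put $\Lambda=D_{n-1}(u_1)$. Lemma 1, applied to the final parts of the orbit, gives $D_l(u_1)\le\Lambda$ for $l\le n-1$. Suppose that $\Lambda<1/(16NR)$.

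For $|w|\le2R$ we have $|f(w)-f(u)|\le4R^2$. Lemma 2, with $y=f(u)$ and $\kappa=\frac14$, gives

$$|f^n(w)-f^n(u)|\le8\Lambda R^2\le R/2,\qquad D_n(w)\le8\Lambda R\le\tfrac12.$$

So $f^n$ contracts $[-2R,2R]$ into itself. This contradicts $D_j(z)\to\infty$. □

Let $z$ be admissible and $U=(-z,z)$. The orbit of $z$ avoids $U$, so we have:

(∗) If $W$ is an interval and $f^n(W)\subset U$, then each $f^l(W)$, $l\le n$, is contained in $U$ or disjoint from it.

Let $p\ge1$ be the first time with $f^p(0)\in U$, possibly infinite. If $p$ is finite, let $(-\zeta,\zeta)$ be the component of $f^{-p}(U)$ containing $0$. Then $\zeta\le z$. We call $z$ a **barrier** if $p>N$ or $\zeta\le z/L$.

Suppose that $z$ is not a barrier. For $u\in[0,\zeta]$ put

$$g(u)=u_p,\qquad\Theta(u)=D_{p-1}(u_1),\qquad\text{so that}\quad D_p(u)=2u\,\Theta(u).$$

By (∗), $u_l\ge z$ for $0<l<p$. Thus $f^p$ is strictly monotone on $[0,\zeta]$, and $g(\zeta)=z$.

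**Lemma 4.** *Suppose that $z$ is not a barrier. On $[0,\zeta]$ the function $\Theta$ varies by a factor of at most $N^2$, and $\Theta\le2N^2L^2/z$. In particular, $D_p(u)\ge1$ implies $u\ge z/L^4$.*

**Proof**

Regard $v=\Theta^{1/2}$ as a function of $y=f^p(u)\in[-z,z]$. It equals $|\psi'|^{-1/2}$ for an inverse branch $\psi$ of $f^{p-1}$, so it is concave. By Lemma 1,

$$\frac{|v'|}{v}\le\frac12\sum_{l=1}^{p-1}\frac1{u_l\,D_{p-l}(u_l)}\le\frac{p-1}{2z}.$$

A concave function lies below its tangents, so $v(y')\le p\,v(y)$ for any two points of its domain. This proves the first claim. The mean value theorem gives a point where $\Theta\le2z/\zeta^2\le2L^2/z$, and the other claims follow. □

The next lemma controls slow passage near a saddle-node bifurcation.

**Lemma 5.** *Suppose that $z$ is not a barrier and $g(u)>u$ on $[0,\zeta]$. If $j\le N$ and $t,g(t),\dots,g^{j-1}(t)\in[z/M,\zeta]$, then $D_{jp}(t)\ge M^{-6}$.*

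**Proof**

Here $f^p$ does not vanish, so $g$ is increasing and $g'=D_p$. On $[z/M,\zeta]$, Lemma 3 with $R=z$ gives $g'\ge1/(8NM)$. By Lemma 4, $g'$ varies there by a factor of at most $N^2M$. By the minimum principle, $g'$ is first nondecreasing and then nonincreasing. So the total variation of $\log g'$ on this interval is at most $2\log(N^2M)$.

Put $\theta=1/(32N^3M)$. We claim that, for $u\in[z/M,\zeta]$,

$$g(u)-u\le\theta z\quad\Longrightarrow\quad g'(u)\ge1-\frac1{2N}. \tag{A.1}$$

Suppose that this fails at $u$. By Lemma 1, $D_l(u)\le1$ for all $l\le p$. Apply Lemma 2 with $R=z/M$ and $\kappa=1/(8N)$. It gives $D_p\le1-1/(4N)$ on $[u-\varrho,u+\varrho]$, where $\varrho=z/(8N^2M)$. Since $\theta z=\varrho/(4N)$, the map $|f^p|$ contracts this interval into itself. Its right endpoint does not move to the right, so it exceeds $\zeta$. The interval therefore contains $\zeta$, and also $g(\zeta)=z$. This contradicts admissibility and proves (A.1).

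Write $\ell_i=g^{i+1}(t)-g^i(t)$. Let $i_0$ be the last index below $j$ with $\ell_{i_0}>\theta z$. By (A.1), the factors $g'(g^i(t))$ with $i>i_0$ have product at least $\frac12$. If there is no such index $i_0$, this bound applies to the whole product.

For $i<i_0$, the ratio $\ell_{i+1}/\ell_i$ is a value of $g'$ between $g^i(t)$ and $g^{i+1}(t)$. These ratios have product $\ell_{i_0}/\ell_0\ge\theta$. By the variation bound, the factors $g'(g^i(t))$ with $i<i_0$ have product at least $\theta/(N^2M)^2$. Altogether,

$$D_{jp}(t)\ge\frac{\theta}{N^4M^2}\cdot\frac1{8NM}\cdot\frac12=\frac1{512N^8M^4}\ge M^{-6}.\qquad\square$$

### A.3 A short sequence of admissible points

Let $\operatorname{ret}(z)$ be the least $n\ge1$ for which some $u\in[0,z)$ has $u_n<z$. Given an admissible $z$ which is not a barrier, we define an admissible $z'\in[z/M,z]$. There are three cases.

**Case 1: the least fixed point $\xi$ of $g$ is repelling.** Put $z'=\xi$. This point is admissible, and $\xi\ge z/L^4$ by Lemma 4. On $[0,\xi)$ we have $g(u)>u$, so $f^p$ does not vanish and $g$ is monotone. It is decreasing, since otherwise $0\le g'(\xi)\le1$.

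Thus the first return to $[0,z)$ of a point of $[0,z')$ lands outside $[0,z')$. Therefore

$$\operatorname{ret}(z')\ge2\operatorname{ret}(z). \tag{A.2}$$

**Case 2: the least fixed point $\xi$ of $g$ is attracting.** Its period is $p\le N$, and it is the only point of its cycle below $z$. Since $\zeta$ is not in the basin, $\xi<b\le\zeta$. The map $g$ preserves $[0,b)$, and hence fixes $b$. Put $z'=b$. This repelling periodic point is admissible, and $b\ge z/L^4$ by Lemma 4.

**Case 3: $g$ has no fixed point.** Then $g(u)>u$ on $[0,\zeta]$, and $g$ is increasing. Take successive preimages of $z$ under $g$ for as long as they exceed $g(0)$. They are admissible, and after finitely many we reach a point $w$ with

$$0<w\le g(0)<g(w).$$

Lemma 3, with $u=0$ and $R=g(0)\ge w$, gives $\Theta(0)\ge1/(16Ng(0))$. By Lemma 4, $g(0)\ge z/(32N^3L^2)\ge z/L^5$.

If $w>g(w)/L$, put $z'=w$. Then $z'\ge z/M$, and (A.2) holds because $g\ge g(0)\ge z'$. Otherwise put $z'=g(w)$. This point is a barrier, because its own value of $\zeta$ is $w$.

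Starting from $z^{(0)}=\beta$, repeat the construction until a barrier is reached or Case 2 has occurred. Call the last point $z^{(K)}$. For $i<K$, Eq. (A.2) gives $2^i\le\operatorname{ret}(z^{(i)})\le N$. Hence

$$K\le1+\log N,\qquad z^{(i)}\ge\beta M^{-i}. \tag{A.3}$$

An attracting cycle of period $n_0$ meets $[0,z)$ for every admissible $z$, by Singer's theorem. In its presence $\operatorname{ret}(z)\le n_0$, so also $K\le1+\log n_0$.

For $0<\rho\le\beta$, let $\mu(\rho)$ be the minimum of $D_n(u)$ over all $0\le n\le N$ and all $u\in[0,\beta]$ with $u_l\ge\rho$ for $l<n$. Thus $0<\mu(\rho)\le1$.

**Lemma 6.** *If $\rho\ge b$, the minimum $\mu(\rho)$ is attained with $u=\rho$. Moreover, $\mu(z^{(K)})\ge M^{-9K}$.*

**Proof**

By the minimum principle, we may take $u$ to be an endpoint of a component of $\{y:y_l\ge\rho\text{ for } l<n\}$. Either $u=\beta$ and $D_n(u)\ge1$, or $u_l=\rho$ for some $l<n$. In the latter case $D_n(u)\ge D_{n-l}(\rho)$ by Lemma 1. This proves the first claim.

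Put $\nu_i=\min_{j\le i}\mu(z^{(j)})/z^{(j)}$, so that $\nu_i\le\nu_0=1/\beta$. Suppose that $0<t\le z^{(i)}$, $n\le N$, and $t_l\ge z^{(i)}$ for $0<l<n$. We claim that

$$D_n(t)\ge\frac{t\,\nu_i}{8NM}. \tag{A.4}$$

This is clear for $n\le1$. Otherwise let $R=t_l$ be the least of $t_1,\dots,t_{n-1}$, and choose $j\le i$ with $z^{(j)}\le R\le Mz^{(j)}$. Lemma 3 gives $D_l(t)\ge t/(8NR)$. Also $D_{n-l}(t_l)\ge\mu(z^{(j)})\ge\nu_iR/M$. Multiplying proves (A.4).

An initial segment of the orbit of $z^{(i+1)}$ consists of some iterations of $g$, followed by a segment as in (A.4) with $t\ge z^{(i+1)}$. The iterations of $g$ contribute at least $1$ in Cases 1 and 2, and at least $M^{-6}$ in Case 3, by Lemma 5. By the first claim, $\nu_{i+1}\ge M^{-8}\nu_i$. Together with (A.3), this gives the second claim. □

### A.4 The sequence ends at a barrier

Write $z=z^{(K)}$, $U=(-z,z)$ and $\rho=z/L$. Let $W$ be a component of $f^{-n}(U)$, with $n\le N$.

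Suppose that $0\in f^l(W)$ for some $l<n$. Then $p\le n-l$, and (∗) gives $f^{l+p}(W)\subset U$. Hence

$$f^l(W)\subset(-\zeta,\zeta)\subset(-\rho,\rho).$$

This has two consequences. First, $b\le\rho$: if $b>0$, take for $n$ the period of the attracting cycle, and take $W\supset(-b,b)$ and $l=0$. Second, if $W$ contains a point $u$ with $u_l\ge\rho$ for all $l<n$, then $f^n:W\to U$ is a diffeomorphism.

*Few orbits enter $(-\rho,\rho)$.* Let $\psi$ be the inverse of such a diffeomorphism. The positive concave function $v=|\psi'|^{-1/2}$ varies by a factor of at most 3 on $[-z/2,z/2]$. Thus $|\psi((-\rho,\rho))|\le18|W|/L$. We sum over $W$ and over the first entry time $n$. The proportion of seeds which enter $(-\rho,\rho)$ by time $N$ is then at most $18(N+1)/L\le\eta$.

*The other orbits are regular.* Put $z^*=z-z/L$, so that $z^*\ge b$. By Lemma 6, $\mu(z^*)=D_n(z^*)$ for some allowed $n$. Minimality implies $D_l(z^*)\le1$ for $l\le n$. Lemma 2 then gives $\mu(z)\le D_n(z)\le2\mu(z^*)$.

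Consider a segment with $u_l\ge\rho$ for $l<n\le N$. If it avoids $[0,z^*)$, its derivative is at least $\mu(z^*)$. Otherwise let $j<n$ be the last time with $u_j<z^*$, and take the inverse branch of $f^j$ on $U$ along this orbit. The mean value theorem gives $\sup v^2\ge z/2$. By concavity,

$$v(f^j(u))\ge\frac{z-u_j}{2z}\sup v\ge\frac{\sup v}{2L}.$$

Therefore $D_j(u)\ge z/(8L^2)$. In both cases,

$$D_n(u)\ge\frac{z}{8L^2}\cdot2\rho\cdot\frac{\mu(z)}2\ge M^{-11K-1}.$$

Also $d\ge\rho/4\ge M^{-K-1}$ along such orbits. These seeds are $(N,M^{11K+1})$-regular, with $n_*=N$.

### A.5 The sequence ends in Case 2

We show that all seeds are regular. Let $z=z^{(K-1)}$, with its associated $p,g,\Theta,\xi$. Put $\mu=\mu(b)\ge M^{-9K}$.

Let $\gamma\in(0,b)$ be the least point with $D_p(\gamma)=1$. By the minimum principle, $D_p$ is nondecreasing on $[0,\gamma]$ and is at least 1 on $[\gamma,b]$. In particular $\xi<\gamma$. Lemma 4 and (A.3) give $\gamma\ge M^{-K}$ and $\Theta\le M^K$.

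Let $n_*$ be the first time with $u_{n_*}<\gamma$, or $N$ if there is no such time up to $N$.

*Before $n_*$.* A segment consists of a piece avoiding $[0,b)$, some full periods starting in $[\gamma,b)$, and possibly an incomplete period. Its derivative is at least $\mu\cdot\min(1,2\gamma\mu)\ge M^{-19K}$. Also $d\ge\gamma/4$.

*After $n_*$.* We first prove that

$$0\le t<\gamma\le g(t)\quad\Longrightarrow\quad g^2(t)<\gamma\ \text{ and }\ D_{2p}(t)\le1. \tag{A.5}$$

The map $g$ is 1-Lipschitz on $[0,\gamma]$ and fixes $\xi$, so the hypothesis forces $t<\xi$. Choose the sign so that $\hat g=\pm f^p$ agrees with $g$ on $[0,\xi]$. Then $\hat g$ is decreasing on $[0,b]$, because it is monotone and $\hat g(t)>\hat g(\xi)$.

The map $\hat g^2$ has no fixed point in $[0,\xi)$, since this interval lies in the basin. Just to the left of $\xi$ it moves points to the right. Hence $t<\hat g^2(t)<\xi$, and $g^2(t)=\hat g^2(t)$.

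Suppose that $D_{2p}(t)>1$. Then $t>0$, the map $f^{2p}$ has no critical point in $[t,g(t)]$, and

$$D_{2p}(g(t))=D_p(g(t))\,D_p(g^2(t))\ge D_{2p}(t)>1.$$

The minimum principle gives $D_{2p}(\xi)>1$, a contradiction. This proves (A.5).

By (A.5), the full periods after $n_*$ fall into blocks of one or two periods. Each block starts below $\gamma$ and has derivative at most 1. In a run of consecutive full periods, only an initial second half of a block can therefore contribute more than 1. The derivative of the run is at most $\sup_{[0,b]}D_p\le4M^K$.

A piece of a single period has derivative at most $4\sup\Theta/\mu^2\le4M^{19K}$, because the parts of the product $\Theta$ before and after it are each at least $\mu$. Every segment after $n_*$ consists of a run and at most two such pieces. Its derivative is at most $64M^{39K}\le M^{40K}$.

So all seeds are $(N,M^{40K})$-regular. Together with Section A.4 and the bounds on $K$, this proves Proposition 3. □

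## Appendix B. Typical Logistic Maps and Tent Maps

We show that, for the maps in part (b) of the Theorem, all seeds outside a set of measure $\eta$ are $(N,G)$-regular with $G=(N/\eta)^{C_S}$.

**Logistic maps.** Avila and Moreira [21] proved that almost every real quadratic map either has an attracting cycle or satisfies the Collet–Eckmann condition, which says that $|(f^n)'(f(0))|$ grows exponentially. The condition also holds at $r=4$. Maps with an attracting cycle are covered by the last sentence of Proposition 3.

For a Collet–Eckmann quadratic map there are $B,\alpha>0$ such that

$$|f^{-n}(A)|\le B|A|^\alpha$$

for every $n\ge0$ and every Borel set $A$ ([22]; see also [23]). Let $A$ be the $\rho$-neighbourhood of $\{f^l(0):0\le l\le N\}$. For a suitable $\rho=(\eta/N)^{C_S}<1$, all but a proportion $\eta$ of the orbits avoid $A$ up to time $N$.

Along such an orbit, the inverse branch $\psi$ of $f^{j-i}$ taking $f^j(u)$ to $f^i(u)$ is defined on the $\rho$-neighbourhood of $f^j(u)$. Its values lie in $[-3,3]$. By concavity, $|\psi'|$ is everywhere at least a quarter of its value at the centre. Integration gives $D_{j-i}(u_i)\ge\rho/12$. Also $d\ge\rho/4$. So the seed is regular with $G=12/\rho$ and $n_*=N$.

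**Tent maps.** The Lasota–Yorke inequality [24], applied to an iterate with slope greater than 2, shows that the images of Lebesgue measure under $T_s^n$ have densities bounded by a constant $B$ independent of $n$. Hence $d(x_n)\ge1/G$ for all $n<N$, outside a set of measure $2BN/G$. All derivatives have absolute value at least 1. We may take $G=2BN/\eta$ and $n_*=N$.
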